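\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Splitting at infinity by parallel transport]
{Splitting shrinking gradient Ricci solitons at infinity by parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chow and Lu on the splitting at infinity
of noncollapsed shrinking gradient Ricci solitons with bounded curvature.
\end{abstract}

\maketitle

\section{Introduction}

Under nonnegative sectional curvature, Toponogov's theorem can be used to split a
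line off limits taken at spatial infinity; see Hamilton (\cite[\S 22]{H1}) and,
for shrinking gradient Ricci solitons (GRS), Perelman (\cite{P2}). Naber
(\cite[\S 4]{Na}) proved a splitting lemma for shrinking GRS of bounded curvature
with no sign condition. Chow and Lu (\cite[Theorem 3.1]{CL}) showed that, near
every point outside a compact set, the Ricci flow of such a soliton is close to
the product of a line and a Type I ancient solution, if the soliton is
noncollapsed. For results without a global curvature bound, see Bertellotti and
Buzano (\cite{BB}) and Li, Ou, Qu and Wu (\cite{LOQW}).

In \cite{Na}, \cite{CL} and \cite{LOQW} the line comes from a limit of functions
built from the potential. One extracts a convergent subsequence of these
functions and shows that the limit is regular and has vanishing Hessian. For this
\cite{CL} estimates third derivatives, while \cite[Lemma 3.4]{LOQW} passes to a
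distributional equation and bootstraps. The outcome is a splitting of one time
slice, and it takes a further argument to split the flow. One can repeat the
construction at each time and compare the results, as in \cite{CL}, or appeal to
forward and backward uniqueness (\cite{CZ}, \cite{Ko}).

\medskip
In this paper we prove the theorem of Chow and Lu (Theorem \ref{main} below) with
one application of Gronwall's inequality in place of all these steps. We make the
vectors $\nabla f/|\nabla f|(x_i)$ converge at the base point only. Their limit
at any other point then exists and is given by parallel transport, along any path
and for the limit metric at any time. Hence parallel transport of the limit
vector depends on neither the path nor the time, and this splits the whole flow.
Beyond textbook Riemannian geometry, we quote only Hamilton's compactness theorem
and the injectivity radius estimate needed to apply it. We use no uniqueness
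theorem, no bound for $\nabla^3f$, and neither the potential estimate of
\cite{CaoZhou} nor the scalar curvature estimate of \cite{Chen}.

Several ingredients have appeared before. Dividing the potential by
$|\nabla f|(x_i)$ is Naber's idea. Limits of rescaled soliton vector fields were
used for steady GRS by Brendle (\cite{Br}) and by Deng and Zhu (\cite{DZ}). Fang
(\cite{Fa}) splits a limit flow by parallel fields that are limits of
time-independent ones, noting that their dual forms are constant in time, as we
do in Step 2 below. Xiao (\cite{Xi}) passes parallel transport to a
Cheeger--Gromov limit at a fixed time. Our contribution is Step 1 of the proof of
Theorem \ref{split}, where parallel transport constructs the limit field, shows
that it is smooth, and treats all times together.

\medskip
We end this section with the elementary estimates that we need. Manifolds are
connected and $n\geq2$. Let $(\M^n,g,f)$ be a complete noncompact shrinking GRS
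with bounded curvature:
\begin{equation}\label{grs}
\Rc+\nabla^2f=\tfrac12g,\qquad |\Rm|\leq C.
\end{equation}
Put $X=\nabla_gf$, and choose $A=A(n,C)$ bounding both $|\Rc|$ and
$|\nabla X|=|\frac12g-\Rc|$. Then $X$ grows at most linearly, so it is complete.
Let $\varphi_t$ be its flow at time $-\log(1-t)$. The \emph{canonical form} of the
soliton is the Ricci flow $g(t)=(1-t)\varphi_t^*g$, $t\in(-\infty,1)$, together
with $f(t)=f\circ\varphi_t$.

The map $\varphi_t$ is an isometry from $g(t)$ to $(1-t)g$, and it preserves $X$.
Multiplying a metric by a constant changes neither its connection nor the norm of
a $(1,1)$-tensor. Therefore, for all $t<1$,
\begin{equation}\label{bounds}
|\Rm_{g(t)}|_{g(t)}\leq\frac{C}{1-t}
\qquad\text{and}\qquad
|\nabla^{g(t)}X|_{g(t)}\leq A.
\end{equation}
Note that the vector field $X$ here does not depend on $t$.

Next we recall why $X$ is long at infinity (compare \cite[\S 17]{H1} and
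\cite[\S 1]{P2}). Fix $p\in\M$, and let $\gamma$ be a unit speed minimizing
$g$-geodesic from $p$ to $x$, of length $d\geq2$. With
$\zeta(s)=\min\{s,1,d-s\}$, the second variation formula gives
\[
\int_0^d\Rc(\dot\gamma,\dot\gamma)\,ds
\leq(n-1)\int_0^d\dot\zeta^2\,ds+\int_0^d(1-\zeta^2)\Rc(\dot\gamma,\dot\gamma)\,ds
\leq2(n-1+A).
\]
Integrating
$\frac{d}{ds}\langle X,\dot\gamma\rangle=\frac12-\Rc(\dot\gamma,\dot\gamma)$, we
obtain
\begin{equation}\label{growth}
|X|_g(x)\geq\tfrac12d_g(p,x)-2(n-1+A)-|X|_g(p).
\end{equation}

\section{Splitting for limits of Ricci flows}

Let $\{(\M_i^n,g_i(t),x_i)\}$ be a sequence of complete pointed Ricci flows on an
open interval $I\ni0$. We call a sequence of smooth functions $u_i:\M_i\to\R$
\textbf{asymptotically linear} if the time-independent vector fields
$X_i=\nabla_{g_i(0)}u_i$ have the following properties.
\begin{enumerate}
\item $|X_i|_{g_i(0)}(x_i)=1$ for all $i$.
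\item $\sup_{\M_i}|\nabla^{g_i(t)}X_i|_{g_i(t)}\to0$ for each fixed $t\in I$.
\end{enumerate}

As usual, the flows \textbf{converge} to $(\M_\infty^n,g_\infty(t),x_\infty)$ if
there are open sets $U_i\ni x_\infty$ exhausting $\M_\infty$ and time-independent
embeddings $\psi_i:U_i\to\M_i$ such that $\psi_i(x_\infty)=x_i$ and
$\psi_i^*g_i(t)\to g_\infty(t)$ in $C^\infty$ on compact subsets of
$\M_\infty\times I$. We quote Hamilton's compactness theorem (\cite{H2}) in its
customary form for compact subintervals.

\begin{theorem}[Hamilton]\label{compact}
Suppose that $\inf_i\inj_{g_i(0)}(x_i)>0$ and that
$\sup_i\sup_{\M_i\times J}|\Rm_{g_i(t)}|<\infty$ for each compact interval
$J\subset I$. Then a subsequence of $\{(\M_i,g_i(t),x_i)\}$ converges to a
complete pointed Ricci flow defined on $I$.
\end{theorem}

Asymptotically linear functions force the limit to split.

\begin{theorem}\label{split}
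Suppose that $\{(\M_i^n,g_i(t),x_i)\}$ carries an asymptotically linear sequence
$\{u_i\}$ and converges to a complete Ricci flow
$(\M_\infty^n,g_\infty(t),x_\infty)$, $t\in I$. Then there are a complete pointed
Ricci flow $(\N^{n-1},h(t),y)$ and a diffeomorphism
$\Phi:\N\times\R\to\M_\infty$ such that $\Phi(y,0)=x_\infty$ and
\[
\Phi^*g_\infty(t)=h(t)+ds^2\quad\text{for all }t\in I.
\]
\end{theorem}

\begin{proof}
Pull back $g_i(t)$, $u_i$ and $X_i$ by $\psi_i$, keeping their names. By
condition (1) we may pass to a subsequence for which $X_i(x_\infty)$ converges to
a $g_\infty(0)$-unit vector $v$. No further subsequence will be taken.

\smallskip
\emph{Step 1. A gradient field that is parallel at all times.}
Fix $t\in I$ and a piecewise smooth path $\gamma:[0,1]\to\M_\infty$ starting at
$x_\infty$. Let $\xi_i(\sigma)\in\R^n$ be the components of $X_i(\gamma(\sigma))$
in a $g_\infty(t)$-parallel orthonormal frame along $\gamma$. Then $\dot\xi_i$
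gives the components of
\[
\nabla^{g_\infty(t)}_{\dot\gamma}X_i
=\nabla^{g_i(t)}_{\dot\gamma}X_i
+\bigl(\nabla^{g_\infty(t)}-\nabla^{g_i(t)}\bigr)(\dot\gamma,X_i).
\]
Along $\gamma$, the first term on the right tends uniformly to zero by condition
(2). So does the tensor $\nabla^{g_\infty(t)}-\nabla^{g_i(t)}$, because the
metrics converge. Thus $|\dot\xi_i|\leq\delta_i(1+|\xi_i|)$ with $\delta_i\to0$,
and Gronwall's inequality gives
\[
|\xi_i(\sigma)-\xi_i(0)|\leq(e^{\delta_i}-1)\,(1+|\xi_i(0)|)\longrightarrow0.
\]
Writing $P^{\,t}$ for parallel transport with respect to $g_\infty(t)$, we have
shown that
\begin{equation}\label{key}
\lim_{i\to\infty}X_i(\gamma(\sigma))=P^{\,t}_{\gamma|_{[0,\sigma]}}v,
\quad\text{uniformly in }\sigma\in[0,1].
\end{equation}

The left side of \eqref{key} depends only on the point $\gamma(\sigma)$, and not
on the path or on $t$. So $V=\lim X_i$ exists at every point, and $V$ is
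$g_\infty(t)$-parallel along every path, for every $t$. In a normal neighborhood
of any point it is obtained by radial parallel transport. Hence $V$ is smooth and
\begin{equation}\label{parallel}
\nabla^{g_\infty(t)}V=0\quad\text{for all }t\in I.
\end{equation}
If $\gamma$ is a loop, then \eqref{key} also gives
\[
\int_\gamma g_\infty(0)(V,\cdot)=\lim_{i\to\infty}\int_\gamma g_i(0)(X_i,\cdot)
=\lim_{i\to\infty}\int_\gamma du_i=0.
\]
Therefore $g_\infty(0)(V,\cdot)=du$ for a smooth function $u$ with
$u(x_\infty)=0$.

\smallskip
\emph{Step 2. The product structure.}
The curvature tensor annihilates a parallel field, so \eqref{parallel} implies
$\frac{\partial}{\partial t}\,g_\infty(t)(V,\cdot)=-2\Rc_{g_\infty(t)}(V,\cdot)=0$.
Thus, for all $t\in I$,
\begin{equation}\label{dual}
g_\infty(t)(V,\cdot)=du\qquad\text{and}\qquad
|V|^2_{g_\infty(t)}=du(V)=|v|^2_{g_\infty(0)}=1.
\end{equation}
In particular $V$ is complete. Its flow $\theta_s$ preserves each $g_\infty(t)$
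by \eqref{parallel}, and $u\circ\theta_s=u+s$.

Let $\N=u^{-1}(0)$, let $y=x_\infty$, and let $h(t)$ be the metric induced on
this hypersurface by $g_\infty(t)$. The map $\Phi(z,s)=\theta_s(z)$ is a
diffeomorphism $\N\times\R\to\M_\infty$, with inverse
$w\mapsto(\theta_{-u(w)}(w),u(w))$. The metric $\Phi^*g_\infty(t)$ is invariant
under translation in $s$. At $s=0$ it equals $h(t)+ds^2$, since $V$ is a unit
normal to $\N$ by \eqref{dual}. So it equals $h(t)+ds^2$ everywhere. As a factor
of a complete Ricci flow, $h(t)$ is a complete Ricci flow.
\end{proof}

\section{Dimension reduction for shrinking GRS with bounded curvature}

A metric on an $m$-manifold is \textbf{$\kappa$-noncollapsed below scale}
$\rho\in(0,\infty]$ if every ball of radius $r<\rho$ on which $|\Rm|\leq r^{-2}$
has volume at least $\kappa r^m$. We can now prove the main theorem of \cite{CL}.

\begin{theorem}\label{main}
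Let $(\M^n,g(t),f(t))$, $t\in(-\infty,1)$, be the canonical form of a complete
noncompact shrinking GRS. Assume that $g=g(0)$ has $|\Rm|\leq C$ and is
$\kappa$-noncollapsed below scale $\rho$. Given $\varepsilon>0$, there is a
compact set $K_\varepsilon\subset\M$ with the following property. For each
$x\in\M-K_\varepsilon$ there are an open set $\mathcal U\ni x$ and a complete,
possibly flat, pointed ancient solution $(\N^{n-1},h(t),y)$, $t\in(-\infty,1)$,
such that:
\begin{enumerate}
\item[(a)] $|\Rm_{h(t)}|\leq\frac{C}{1-t}$, so $h(t)$ is of Type I.
\item[(b)] $h(t)$ is $\frac\kappa2$-noncollapsed below scale $\rho\sqrt{1-t}$.
\item[(c)] $(\mathcal U,g(t),x)$ is $\varepsilon$-close to
$(Q,h(t)+ds^2,(y,0))$, where
$Q=B^{h(0)}_{\varepsilon^{-1}}(y)\times(-\varepsilon^{-1},\varepsilon^{-1})$.
That is, there is a diffeomorphism $\psi:Q\to\mathcal U$ with $\psi(y,0)=x$ and
\[
\bigl\|\psi^*g(t)-(h(t)+ds^2)\bigr\|_{C^{\lfloor\varepsilon^{-1}\rfloor}(Q,\,h(t)+ds^2)}
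<\varepsilon
\]
for all $t\in(-\varepsilon^{-1},1-\varepsilon)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If no compact set works for some $\varepsilon$, then the conclusion fails at each
point of a sequence $x_i$ with $d_g(p,x_i)\to\infty$.

Fix $r_0<\rho$ with $C\leq r_0^{-2}$. Then $|\Rm_g|\leq r_0^{-2}$ on $\M$ and
$\Vol B^g_{r_0}(x_i)\geq\kappa r_0^n$. By the estimate of Cheeger, Gromov and
Taylor (\cite{CGT}), these two bounds imply
$\inj_g(x_i)\geq c(n,\kappa)\,r_0>0$. By \eqref{bounds} and Theorem
\ref{compact}, a subsequence of $\{(\M,g(t),x_i)\}$ converges to a complete Ricci
flow on $(-\infty,1)$.

By \eqref{growth}, $a_i=|X|_g(x_i)\to\infty$. The function $u_i=f/a_i$ has
$g(0)$-gradient $X_i=X/a_i$, which has length one at $x_i$, and
$|\nabla^{g(t)}X_i|_{g(t)}\leq A/a_i$ by \eqref{bounds}. So $\{u_i\}$ is
asymptotically linear, and Theorem \ref{split} identifies the limit with
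$(\N\times\R,h(t)+ds^2,(y,0))$. Let $\psi_i$ be the embeddings that realize the
convergence.

The curvature bound in \eqref{bounds} passes to the limit, which gives (a).

For (b), fix $t$ and suppose that $|\Rm_{h(t)}|\leq r^{-2}$ on
$B=B^{h(t)}_r(z)$, where $r<\rho\sqrt{1-t}$. The set $W=B\times(-r,r)$ has
compact closure and contains the ball of radius $r$ about $(z,0)$. Hence, if
$r'<r$ and $i$ is large, then $\psi_i(W)$ contains $B^{g(t)}_{r'}(\psi_i(z,0))$,
and $|\Rm_{g(t)}|\leq(r')^{-2}$ on $\psi_i(W)$. Since $g(t)$ is isometric to
$(1-t)g$, it is $\kappa$-noncollapsed below scale $\rho\sqrt{1-t}$. Therefore
\[
\kappa(r')^n\leq\Vol_{g(t)}\psi_i(W)\longrightarrow2r\Vol_{h(t)}B.
\]
Letting $r'\to r$ gives $\Vol_{h(t)}B\geq\frac\kappa2r^{n-1}$.

Finally, $\overline Q\times[-\varepsilon^{-1},1-\varepsilon]$ is compact, so for
large $i$ statement (c) holds with $x=x_i$, $\psi=\psi_i|_Q$ and
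$\mathcal U=\psi_i(Q)$. This contradicts the choice of $x_i$.
\end{proof}

\begin{remark}
If the noncollapsing hypothesis is imposed on all the metrics $g(t)$ with one
scale, then letting $t\to1$ shows that it holds for $g$ with $\rho=\infty$. In
that case (b) says that every $h(t)$ is $\frac\kappa2$-noncollapsed on all
scales. By a theorem of Li and Wang (\cite{LW}), every complete shrinking GRS is
in fact $\kappa$-noncollapsed on all scales for some $\kappa>0$, so one may always
take $\rho=\infty$ after decreasing $\kappa$. The proof above does not use this.
\end{remark}

\noindent\textbf{Example.} The Gaussian soliton on $\R^2$ is $\pi$-noncollapsed,
whereas a ball of radius $r$ in a $1$-manifold has length at most $2r$. So the
noncollapsing constant of $h(t)$, which is not tracked in \cite{CL}, must in
general be allowed to differ from that of $g$.

\begin{remark}
The soliton may vary along the sequence, as in \cite[Corollary 2.1]{CL}. Suppose
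that $\Rc_{g_i}+\nabla^2f_i=\frac{\lambda_i}{2}g_i$ with $0<\lambda_i\leq\lambda$
and $|\Rm_{g_i}|\leq C$, and that $\lambda_id_{g_i}(O_i,x_i)\to\infty$, where
$O_i$ is a minimum point of $f_i$. The second bound in \eqref{bounds} holds with
$A=A(n,C,\lambda)$, and the proof of \eqref{growth} gives
$|\nabla f_i|(x_i)\geq\frac{\lambda_i}{2}d_{g_i}(O_i,x_i)-2(n-1+A)$ for large
$i$. Thus $\{f_i/|\nabla f_i|(x_i)\}$ is asymptotically linear, and by Theorem
\ref{split} every complete limit of the associated Ricci flows based at $x_i$
splits off a line.
\end{remark}

\end{document}
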